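\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\let\epsilon\varepsilon

\begin{document}

\title{Local monomialization along valuations in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that local monomialization along a valuation fails for arithmetic surfaces, although their function fields have characteristic zero. In odd residue characteristic $p$ it already fails for $\QQ(t^{p^2})\subset\QQ(t)$, and there are similar examples for $p=2$. We also show that it holds whenever the local degree is at most $p$. For Galois covers of curves with semistable reduction in odd residue characteristic we obtain a complete answer: monomialization is possible along every zero dimensional valuation if and only if no point of the special fibre has a stabilizer of order divisible by $p^2$.
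\end{abstract}

\maketitle

\section{Introduction}

Suppose that $K^*$ is a finite separable extension of a field $K$. An {\it extension} $R\to S$ will mean an inclusion of two dimensional regular local rings, with quotient fields $K$ and $K^*$, such that $S$ dominates $R$ and is essentially of finite type over $R$. Let $\nu^*$ be a valuation of $K^*$ dominating $S$, and let $\nu$ be its restriction to $K$. We write $V_\nu$ and $\Gamma_\nu$ for the valuation ring and the value group, and put
$$
e=[\Gamma_{\nu^*}:\Gamma_\nu],\qquad n=[(K^*)^h:K^h],
$$
where $h$ denotes henselization. We call $n$ the {\it local degree}. If $\nu$ and $\nu^*$ have the same residue field, of characteristic $p>0$, then $n/e$ is a power of $p$, called the {\it defect}.

The extension $R\to S$ is {\it monomial} if there are regular parameters $U,V$ in $R$ and $X,Y$ in $S$, and units $\delta_1,\delta_2\in S$, such that
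\begin{equation}\label{mon}
U=\delta_1X^{a_{11}}Y^{a_{12}},\qquad V=\delta_2X^{a_{21}}Y^{a_{22}},\qquad \det(a_{ij})\ne0.
\end{equation}
The {\it cokernel} of (\ref{mon}) is the quotient of $\ZZ^2$ by the rows of $(a_{ij})$. A {\it local monomialization} of $R\to S$ along $\nu^*$ is a diagram of dominations
$$
\begin{array}{ccc}
R'&\to&S'\\
\uparrow&&\uparrow\\
R&\to&S
\end{array}
$$
in which $R'\to S'$ is a monomial extension and $\nu^*$ dominates $S'$. The vertical arrows are then products of quadratic transforms.

Cutkosky \cite{C1} proved that local monomializations exist, in all dimensions, for algebraic local rings over a field of characteristic zero. Over a field of characteristic $p$, Cutkosky and Piltant \cite{CP} showed that a strong form of this theorem fails, and Cutkosky \cite{C2} then gave a counterexample to the theorem itself. For excellent local rings of dimension two, he proved in \cite{C3} that a local monomialization exists when there is no defect. These results leave the case of mixed characteristic open. There the fields have characteristic zero, but a defect can occur. We know of no earlier counterexample in this case.

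We show that the answer is negative, and that counterexamples are found above the simplest monomial mappings.

\begin{Theorem}\label{Main1}
Suppose that $R\to S$ is monomial, and that $R$ and $S$ have the same residue field $k$, which has characteristic $p>0$ and at least three elements. Suppose that the cokernel is cyclic, of order divisible by $p^2$ (by $8$ if $p=2$). Then there are a valuation $\nu^*$ of $K^*$, with residue field $k$ and value group $\ZZ[1/p]$, and an extension $R_0\to S_0$, obtained from $R\to S$ by quadratic transforms along $\nu^*$, such that $R_0\to S_0$ has no local monomialization along $\nu^*$.
\end{Theorem}

For odd $p$ the theorem applies to
$$
\ZZ[s]_{(p,s)}\to\ZZ[t]_{(p,t)},\qquad s=t^{p^2}.
$$
For $p=2$ we may take $s=t^8$ and replace $\ZZ$ with $\ZZ[\zeta_3]$. Realize $R_0$ and $S_0$ on blowups of the projective line over the base, and remove the indeterminacy at the other points. This gives a morphism of regular projective arithmetic surfaces which no further blowups can make monomial. So global monomialization fails as well.

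The theorem also applies when $K$ has characteristic $p$. The example of \cite{C2} is one specially constructed extension, whereas Theorem \ref{Main1} shows that the failure occurs in every extension satisfying a numerical condition.

In the other direction, a defect equal to $p$ is harmless in the following cases.

\begin{Theorem}\label{Main2}
Suppose that $R$ is excellent, and that $R$ and $\nu^*$ have the same residue field $k$, which is algebraically closed of characteristic $p>0$. Suppose either that $n\le p$, or that $K^*/K$ is Galois and $p^2\nmid n$. Then $R\to S$ has a local monomialization along $\nu^*$.
\end{Theorem}

Now let $\mathcal O$ be a complete discrete valuation ring with algebraically closed residue field $k$ of characteristic $p>2$. Let $\mathcal Y$ be a regular connected projective flat curve over $\mathcal O$ whose special fibre is a reduced divisor with simple normal crossings. Let a finite group $G$ act faithfully on $\mathcal Y$ over $\mathcal O$. Let $K^*$ be the function field of $\mathcal Y$ and let $K$ be the fixed field. Every Galois cover of curves has such a model after a finite extension of $\mathcal O$, by semistable reduction (see \cite{Liu}). We say that $K^*/K$ is {\it monomializable along} $\nu^*$ if every extension $R\to S$ of rings essentially of finite type over $\mathcal O$, with $S$ dominated by $\nu^*$, has a local monomialization along $\nu^*$.

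\begin{Corollary}\label{Galois}
$K^*/K$ is monomializable along every valuation which dominates $\mathcal O$ and has residue field $k$ if and only if no closed point of $\mathcal Y$ has a stabilizer of order divisible by $p^2$.
\end{Corollary}

For example, let $E$ be an elliptic curve over $\mathcal O$ whose $p$-torsion points are rational over the quotient field. Multiplication by $p$ is monomializable along all these valuations exactly when the reduction of $E$ is ordinary.

Our method comes from the paper \cite{CV2} of Cutkosky and Vinh. They divide the quadratic transforms along a valuation into blocks, which correspond to the terms of a generating sequence \cite{CV1}. They then show that a normal form of the mapping is reproduced after one block in $R$ and one in $S$. In characteristic zero their form is $u=\gamma x^t$, $v=y$ (Lemma 3.1 of \cite{CV2}). We use the same procedure with a form which reproduces itself while no intermediate extension is monomial.

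The idea of disproving monomialization by a recurring form is due to Cutkosky \cite{C2}. His form is $u=x^p(c+y+\cdots)$, $v=y^p+x+\cdots$, and it depends on the linear term $x$. Ours agrees to high order with a purely inseparable mapping. This is why it can be found inside a prescribed cover, and why the terms divisible by $p$ do not disturb it.

Theorem \ref{Main1} is proven in Sections \ref{SecTw} and \ref{SecVal}. Theorem \ref{Main2} and Corollary \ref{Galois} are proven in Section \ref{SecPos}. We do not decide whether Theorem \ref{Main1} holds for a cokernel of order $4$ when $p=2$, or whether the Galois hypothesis can be removed from Theorem \ref{Main2}.

\section{Blocks of quadratic transforms}\label{SecBl}

Suppose that $S$ is a two dimensional regular local ring, with maximal ideal $m_S$ and residue field $k$. We use the following theorems of Abhyankar \cite{Ab}.
\begin{enumerate}
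\item[A1)] A two dimensional regular local ring which birationally dominates $S$ is obtained from $S$ by finitely many quadratic transforms.
\item[A2)] Let a valuation of the quotient field dominate $S$. If its residue field is algebraic over $k$, then its ring is the union of the sequence of quadratic transforms of $S$ along it. Otherwise this sequence ends, after finitely many steps, in a discrete valuation ring.
\item[A3)] Such a valuation has rational rank at most two. If its rational rank is two, then its value group is finitely generated.
\end{enumerate}
If $x,y$ are regular parameters, then every element of $S$ is a finite sum of units times distinct monomials in $x,y$. So if a valuation dominating $S$ takes rationally independent values on $x$ and $y$, these values generate its value group.

Let $m,r$ be coprime positive integers, and choose integers $i,j$ with $im+jr=1$. Put
\begin{equation}\label{block}
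\xi=x^iy^j,\quad\sigma=\frac{y^m}{x^r},\qquad\mbox{so that}\qquad x=\xi^m\sigma^{-j},\quad y=\xi^r\sigma^i.
\end{equation}
For a unit $c\in S$, define the {\it block}
$$
S(m,r,c)=S[\xi,\sigma,\sigma^{-1}]_{(\xi,\sigma-c)}.
$$

\begin{Lemma}\label{L1}
The ring $S(m,r,c)$ is obtained from $S$ by quadratic transforms. It has regular parameters $\xi,\sigma-c$, and its quotient by $\xi$ is $k[\sigma]_{(\sigma-c)}$. Each earlier ring of the sequence has regular parameters $X,Y$ with
\begin{equation}\label{corner}
x=X^{m_1}Y^{m_2},\quad y=X^{r_1}Y^{r_2},\quad m_2r_1-m_1r_2=1,\quad \frac{r_2}{m_2}<\frac rm<\frac{r_1}{m_1},
\end{equation}
where $m_2\ge1$, and the last fraction is $\infty$ if $m_1=0$. In the last of these rings, $m=m_1+m_2$, $r=r_1+r_2$ and $\sigma=X/Y$. If $r<m$, then $m_1\ge1$ in all of them except $S$.
\end{Lemma}

\begin{proof}
Give $x$ and $y$ the weights $m$ and $r$, and start with $X=y$, $Y=x$. As long as the weights of $X$ and $Y$ differ, divide the parameter of larger weight by the other one. This is a quadratic transform, and it preserves (\ref{corner}). By Euclid's algorithm we reach weights $1,1$. Then $\sigma=X/Y$, and $\xi$ is $Y$ times a power of $\sigma$. One more quadratic transform gives $S(m,r,c)$. If $r<m$, the first step makes $m_1=1$, and $m_1$ never decreases.
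\end{proof}

Suppose that $\nu^*$ dominates $S$, has residue field $k$ and has rational rank one. We call a member $S'$ of the sequence of quadratic transforms along $\nu^*$ {\it free} if $m_SS'$ is generated by a power of a regular parameter $x$ of $S'$, which we call the {\it exceptional parameter}. There are infinitely many free members. Indeed, if $x,y$ are regular parameters of $S$ or of a free member, with $x$ exceptional in the second case, then $\nu^*(y)/\nu^*(x)=r/m$ is rational and $\nu^*$ dominates a block, which is free.

\begin{Lemma}\label{L2}
Every nonzero element of $K^*$ is a unit times an integral power of $x$ in all sufficiently late free members $S'$. If $R\to S$ is an extension, then $\Omega_{S'/R}[1/x]=0$ for all sufficiently late free $S'$.
\end{Lemma}

\begin{proof}
Let $g$ be a prime element of $S$. If its strict transform passes through every member of the sequence, then $V_{\nu^*}\subsetneq S_{(g)}$ by A2). This is impossible because $\nu^*$ has rank one. The first statement follows. Since $K^*/K$ is separable, some nonzero $g\in S$ annihilates $\Omega_{S/R}$. For late $S'$, the ring $S'[1/x]$ is a localization of $S[1/g]$.
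\end{proof}

\begin{Lemma}\label{L3}
If $R\to S$ is monomial and $S$ dominates a quadratic transform $R_1$ of $R$, then $R_1\to S$ is monomial.
\end{Lemma}

\begin{proof}
The ideal $m_RS$ is principal, so we may assume that $V/U\in S$ in (\ref{mon}). This quotient is not a unit, because the determinant is nonzero. Thus $U$ and $V/U$ are regular parameters of $R_1$, and they have the required form.
\end{proof}

\section{Twisted forms under sequences of quadratic transforms}\label{SecTw}

Suppose that $k$ has characteristic $p>0$ and at least three elements. Put
$$
a=2\ \mbox{ if $p$ is odd},\qquad a=3\ \mbox{ if }p=2,\qquad M=4ap,
$$
and fix a power $q$ of $p$ with $q>a$. We call an extension $R\to S$ {\it twisted} if both rings have residue field $k$, and there are regular parameters $u,v$ of $R$ and $x,y$ of $S$ such that
\begin{equation}\label{tw}
u=x^q(1+y),\qquad v\equiv y^p\bmod x^MS,\qquad p\in x^MS.
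\end{equation}

\begin{Proposition}\label{P1}
Suppose that $R\to S$ is twisted. Then there is a twisted extension $R_1\to S_1$, obtained by two blocks from each of $R$ and $S$, whose parameter $x_1$ satisfies $xS_1=x_1^qS_1$.
\end{Proposition}

\begin{proof}
{\it The first blocks.} Let $S'=S(1,a,1)$. It has regular parameters $x,z$ with $y=x^a(1+z)$. In $S'$,
\begin{equation}\label{v}
v/x^{ap}\equiv(1+z)^p\bmod x^{3ap}.
\end{equation}
Let $R'=R(q/p,a,1)$, formed from $u,v$. It has regular parameters
$$
\rho=u^{i_0}v^{j_0},\qquad w=\frac{v^{q/p}}{u^a}-1,\qquad\mbox{where } i_0q/p+j_0a=1.
$$
Since $p\in x^MS$, we have $(1+y)^aw\equiv1+z^q-(1+y)^a\bmod x^{3ap}$. Therefore
\begin{equation}\label{rw}
\rho\in x^p(1+m_{S'}),\qquad (1+y)^aw=z^q-\epsilon x^a,
\end{equation}
where $\epsilon\in S'$ is a unit whose residue is $a$. In particular, $S'$ dominates $R'$.

{\it The second blocks.} Choose a unit $c\in R$ whose residue is different from $a$. Let $S_1=S'(q,a,c)$, formed from $x,z$. With $iq+ja=1$, put
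$$
x_1=x^iz^j,\qquad\sigma=z^q/x^a,\qquad\mbox{so that } x=x_1^q\sigma^{-j}.
$$
We have $m_{S'}\subset x_1S_1$. By (\ref{rw}), modulo $x_1$,
$$
\frac{w}{x^a}\equiv\sigma-a,\qquad \tau:=\frac{w^p}{\rho^a}\equiv(\sigma-a)^p,\qquad
\frac{\rho^{iq/p}w^j}{x_1^q}\equiv\Big(1-\frac a\sigma\Big)^j.
$$
Hence $S_1$ dominates $R_1=R'(p,a,(c-a)^p)$, formed from $\rho,w$. This ring has regular parameters
$$
u_1=(1-a/c)^{-j}\rho^{iq/p}w^j\quad\mbox{and}\quad\tau-(c-a)^p.
$$
Put $y_1=u_1/x_1^q-1$. Since $p\nmid ja$, the derivative of $(1-a/\sigma)^j$ at $\sigma=c$ is nonzero in $k$. So $x_1,y_1$ are regular parameters of $S_1$, and $u_1=x_1^q(1+y_1)$. Also $p\in x_1^MS_1$.

The extension of discrete valuation rings $R_1/(u_1)\to S_1/(x_1)$ has ramification index $p$, because $\tau-(c-a)^p\equiv(\sigma-c)^p$. In particular $m_{R_1}S_1$ is $m_{S_1}$-primary. So $S_1$ is faithfully flat over $R_1$, and $S_1\cap K=R_1$.

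{\it The second parameter.} Consider the elements
$$
\Phi=\frac{u^p}{1+v},\qquad\Psi=\frac{v^q}{\Phi^a}-1
$$
of $K$. By (\ref{tw}), $\Phi\in x^{pq}(1+x^MS)$. By (\ref{v}), $\Psi\equiv z^{pq}\bmod x^{3ap}S'$. In $S_1$ the elements $z^{pq}$ and $x^{3ap}$ are units times $x_1^{apq}$ and $x_1^{3apq}$, and $2apq\ge M$. Thus
$$
\Phi^i\Psi^j\in x_1^{pq}(1+x_1^MS_1).
$$
Put $v_1=u_1^p/(\Phi^i\Psi^j)-1$. Then $v_1\in S_1\cap K=R_1$, and
$$
v_1\equiv(1+y_1)^p-1\equiv y_1^p\bmod x_1^MS_1.
$$
As $v_1$ has order $p$ in $S_1/(x_1)$, it has order one in $R_1/(u_1)$. So $u_1,v_1$ are regular parameters of $R_1$, and (\ref{tw}) holds.
\end{proof}

\begin{Proposition}\label{P2}
With the notation of Proposition \ref{P1}, suppose that $\Omega_{S/R}[1/x]=0$. Let $S_*\ne S_1$ be a member of the sequence of quadratic transforms from $S$ to $S_1$. Then no extension $R_*\to S_*$ with $R_*$ dominating $R$ is monomial.
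\end{Proposition}

\begin{proof}
Suppose that $R_*\to S_*$ is monomial with respect to regular parameters $U,V$ of $R_*$. Call the two parameters of $S_*$ which occur in (\ref{mon}) the {\it axes}.

Let $Q$ be a height one prime of $S_*$ with $x\notin Q$. Then $u\notin Q$, so $Q\cap R_*$ has height one. Since $\Omega_{S_*/R_*}[1/x]=0$, the ramification index at $Q$ is one. As $UV$ is square free in $R_*$, we conclude:
\begin{equation}\label{ax}
\mbox{an axis which does not divide $x$ occurs in $UV$ with exponent one.}
\end{equation}

{\it Case 1: $S_*$ is $S'$ or precedes it.} Then $S_*$ has regular parameters $x,\eta$, where $\eta=y/x^l$ with $0\le l<a$, or $\eta=z$. For nonzero $g\in S_*$, write $g=x^bg'$ with $x\nmid g'$, and let $\omega(g)=(b,b')$, where $b'$ is the order of $g'$ in $S_*/(x)$. This defines a valuation $\omega$ with value group $\ZZ^2$.

If $\eta=y/x^l$, then $\omega(u)=(q,0)$ and $\omega(v)=(lp,p)$. If $\eta=z$, then $\omega(\rho)=(p,0)$ and $\omega(w)=(0,q)$. In both cases these are rationally independent values of regular parameters of $R$ or $R'$, so they generate $\omega(K^\times)$. Hence the second coordinate of every element of $\omega(K^\times)$ is divisible by $p$.

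Suppose that one axis is associate to $x$. By (\ref{ax}), one of $U,V$ is a unit times a power of $x$ times the other axis, and so has value $(b,1)$ for some $b$. Suppose instead that neither axis is associate to $x$. By (\ref{ax}), $U$ and $V$ generate $m_{S_*}$, and one of them has value $(0,1)$. Both conclusions are impossible.

{\it Case 2: $S_*$ lies strictly between $S'$ and $S_1$.} By Lemma \ref{L1}, and since $a<q$, the ring $S_*$ has regular parameters $X,Y$ with
$$
x=X^{m_1}Y^{m_2},\quad z=X^{r_1}Y^{r_2},\quad m_1,m_2\ge1,\quad \frac{r_2}{m_2}<\frac aq<\frac{r_1}{m_1}.
$$
If $b$ is an integer with $qr_2/m_2<b\le a$, and $\epsilon'\in S_*$ is a unit, then
\begin{equation}\label{fac}
z^q-\epsilon'x^b=X^{bm_1}Y^{qr_2}g,\qquad g=X^{qr_1-bm_1}-\epsilon'Y^{bm_2-qr_2}.
\end{equation}
Both exponents in $g$ are positive, so $g$ is a nonunit which is divisible by neither $X$ nor $Y$.

Let $l$ be the integer part of $qr_2/(pm_2)$. Then $pl<a$. Put $w'=w/\rho^l$. By (\ref{rw}), and (\ref{fac}) with $b=a$, we have $w'\in m_{S_*}$, and neither of $\rho,w'$ divides the other in $S_*$. So $R''=R'[w']_{(\rho,w')}$ is the last iterated quadratic transform of $R$ which is dominated by $S_*$. By A1) and Lemma \ref{L3}, we may assume that $R_*=R''$.

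One of $U,V$, say $V$, generates $m_{R''}$ together with $\rho$. Since $R''/(w')$ is a discrete valuation ring with uniformizer $\rho$, we can write $V=\epsilon_1w'+\epsilon_2\rho^s$. Here $s\ge1$, $\epsilon_1$ is a unit, and $\epsilon_2$ is a unit or zero. Let $b=\min\{a,p(l+s)\}$ if $\epsilon_2\ne0$, and let $b=a$ otherwise. Since $p\nmid a$, (\ref{rw}) shows that $\rho^lV$ is a unit times $z^q-\epsilon'x^b$, for some unit $\epsilon'$. We have $b\ge2$ and $pl\le qr_2/m_2<b\le a$. By (\ref{fac}), up to a unit,
$$
V=X^{(b-pl)m_1}\,Y^{qr_2-plm_2}\,g.
$$
If $qr_2>plm_2$, then $V$ has at least three nonassociate prime factors, which contradicts (\ref{mon}).

So $qr_2=plm_2$. Then $X$ is one axis, and $g$ is a unit times a power of the other. The other axis does not divide $x$, because $g$ is prime to $XY$. By (\ref{ax}), $X,g$ are regular parameters. But the order of $g$ modulo $X$ is
$$
bm_2-qr_2=(b-pl)m_2.
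$$
If $l=0$, this is at least $b\ge2$. If $l>0$, then $p=2$ and $l=1$, so $r_2/m_2=2/q$. As $r_2$ and $m_2$ are coprime, $m_2=q/2\ge2$. In both cases we have a contradiction.
\end{proof}

\section{Construction of the valuation}\label{SecVal}

Suppose that $R\to S$ satisfies the assumptions of Theorem \ref{Main1}. Write the order of the cokernel as $d=pqd'$, where $q$ is a power of $p$ and $p\nmid d'$. Then $q>a$, with $a$ as in Section \ref{SecTw}.

\begin{Lemma}\label{start}
There is a twisted extension obtained from $R\to S$ by one block in each ring.
\end{Lemma}

\begin{proof}
Use the notation of (\ref{mon}). After multiplying $U$ and $V$ by units of $R$, we may assume that $\delta_1,\delta_2\in1+m_S$. Let $L$ be the group of Laurent monomials in $X,Y$. Let $L_0$ be the subgroup generated by $U_0=U/\delta_1$ and $V_0=V/\delta_2$. Since $L/L_0$ is cyclic of order $d$, there is a basis $\alpha,\beta$ of $L$ such that $\alpha,\beta^d$ is a basis of $L_0$.

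Choose a homomorphism $\lambda:L\to\ZZ$ with
$$
\lambda(\alpha)\equiv q,\quad\lambda(\beta)\equiv1\pmod d,
$$
such that $m=\lambda(X)$ and $r=\lambda(Y)$ are coprime and at least $M$. This is possible by the Chinese remainder theorem, since the congruences prescribe classes of $m$ and $r$ which generate $\ZZ/d\ZZ$. Then $\lambda$ is surjective and $\lambda(L_0)=q\ZZ$.

Let $\tilde S=S(m,r,1)$, with $\xi,\sigma$ as in (\ref{block}). These form a basis of $L$, with $\lambda(\xi)=1$ and $\lambda(\sigma)=0$. We have $m_S\subset\xi^M\tilde S$, and in particular $p\in\xi^M\tilde S$.

Let $\tilde R=R(\lambda(U_0)/q,\lambda(V_0)/q,1)$. It has regular parameters $u,\tau-1$, where $u,\tau$ is a basis of the group of Laurent monomials in $U,V$. Up to factors in $1+\xi^M\tilde S$, the elements $u,\tau$ form a basis of $L_0$ on which $\lambda$ takes the values $q,0$. This basis is
$$
\xi^q\sigma^\iota,\qquad\sigma^{\pm pd'}
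$$
for some integer $\iota$, because $[L:L_0]=pqd'$. So $\tilde S$ dominates $\tilde R$. Since $L/L_0$ is cyclic, $L_0$ does not consist of $p$-th powers, and hence $p\nmid\iota$.

Choose integers $l,\iota'$ with $\iota-ql=d'\iota'$. Then $p\nmid d'\iota'$. Put
$$
x=\xi\sigma^l,\qquad y=u/x^q-1,\qquad v=\tau^{\pm\iota'}-1,
$$
with the same sign as above. Modulo $x^M$ we have $y\equiv\sigma^{d'\iota'}-1$ and $v\equiv\sigma^{pd'\iota'}-1\equiv y^p$. Thus $x,y$ and $u,v$ are regular parameters which satisfy (\ref{tw}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
By Lemma \ref{start} and Proposition \ref{P1}, there is an infinite sequence of twisted extensions $R^{(i)}\to S^{(i)}$, with parameters $u_i,v_i$ and $x_i,y_i$. Let $\nu^*$ be a valuation of $K^*$ dominating all the $S^{(i)}$. By A2), $V_{\nu^*}=\bigcup S^{(i)}$, so its residue field is $k$.

Since $\nu^*(x_i)=q\nu^*(x_{i+1})$, the value group is not finitely generated. By A3), it has rational rank one. Each $S^{(i)}$ is free, with exceptional parameter $x_i$. By Lemma \ref{L2}, the $\nu^*(x_i)$ generate $\Gamma_{\nu^*}$, so $\Gamma_{\nu^*}\cong\ZZ[1/p]$. By the same lemma, there is an $i_0$ such that
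$$
\Omega_{S^{(i)}/R^{(i)}}[1/x_i]=0\quad\mbox{for all } i\ge i_0.
$$
Let $R_0=R^{(i_0)}$ and $S_0=S^{(i_0)}$.

Suppose that $R_*\to S_*$ is a local monomialization of $R_0\to S_0$ along $\nu^*$. By A1), the rings $R_*$ and $S_*$ are members of the sequences of quadratic transforms along $\nu$ and $\nu^*$. So $S^{(i)}\subset S_*\subsetneq S^{(i+1)}$ for some $i\ge i_0$. If $R_*$ precedes $R^{(i)}$, then $R^{(i)}\to S_*$ is monomial by Lemma \ref{L3}. We may therefore assume that $R_*$ dominates $R^{(i)}$. This contradicts Proposition \ref{P2}.
\end{proof}

\section{Monomialization when the defect is at most $p$}\label{SecPos}

Suppose that $R$ is excellent, and that $R$ and $\nu^*$ have the same algebraically closed residue field $k$ of characteristic $p$.

If $\nu^*$ has rational rank two, a local monomialization is found as follows. Choose two elements of $R$ with rationally independent values. By embedded resolution of curves, they become units times monomials after quadratic transforms of $R$. The new regular parameters then have independent values. In the same way, these parameters become units times monomials after quadratic transforms of $S$. The values of the parameters generate the value groups, so
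\begin{equation}\label{rr2}
\mbox{the cokernel of this monomialization is }\Gamma_{\nu^*}/\Gamma_\nu.
\end{equation}

We now assume that $\nu^*$ has rational rank one. The product $AB$ in the next lemma is the invariant used by Cutkosky and Piltant in Section 7 of \cite{CP}; see also \cite{C3}. We include a proof.

\begin{Lemma}\label{AB}
Let $S'$ be a sufficiently late free member of the sequence of $S$, with exceptional parameter $x$. Let $R'$ be the last member of the sequence of $R$ which is dominated by $S'$. Then $R'$ has regular parameters $u,v$ with
$$
u=\gamma x^A,\qquad v=x^bf,\qquad 0\le b<A,
$$
where $\gamma$ is a unit of $S'$, and $f$ has finite order $B\ge1$ in $S'/(x)$. Further, $\nu^*(x)$ generates $\Gamma_{\nu^*}/\Gamma_\nu$, $e\mid A$, and $AB=n$.
\end{Lemma}

\begin{proof}
The ring $R'$ exists. Otherwise $S'$ would contain $V_\nu$, and being normal, it would then contain $V_{\nu^*}$. By the choice of $R'$, the ideal $m_{R'}S'$ is not principal.

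By Lemma \ref{L2}, we may assume that each of the following finitely many elements is a unit times a power of $x$ in $S'$:
\begin{enumerate}
\item[1)] the members of a regular system of parameters of $R$;
\item[2)] elements of $K^*$ whose values represent the classes of $\Gamma_{\nu^*}/\Gamma_\nu$;
\item[3)] for each extension $\nu'\ne\nu^*$ of $\nu$ to $K^*$, one element of $V_{\nu^*}\setminus V_{\nu'}$.
\end{enumerate}
By 1), $R'\ne R$, and a regular parameter $u$ of $R'$ which divides $m_RR'$ has the form $\gamma x^A$. Complete it to a regular system of parameters $u,v$. Since $(u,v)S'$ is not principal, $v$ has the stated form. By 2), $\nu^*(x)$ generates $\Gamma_{\nu^*}/\Gamma_\nu$, and so $e\mid A$. By 3), $\nu^*$ is the only extension of $\nu$ which dominates $S'$.

Let $T$ be the local ring at the center of $\nu$ of the normalization of $R'[v^A/u^b]$. Then $S'$ dominates $T$, and $m_TS'$ contains $x^A$ and $f^A$. By Zariski's main theorem, $S'$ is a localization of the integral closure of $T$ in $K^*$, and $(S')^h$ is finite over $T^h$. Its generic rank is the sum of the local degrees of the extensions of $\nu$ which dominate $S'$. So this rank is $n$.

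The prime factors of $f$ all lie over the prime $P$ of $T$ with $T_P=R'_{(v)}$. The ring $T/P=R'/(v)$ is a discrete valuation ring with uniformizer $u$. The primes $Q$ of $(S')^h$ over $PT^h$ are exactly the prime factors of $f$ in $(S')^h$. Computing the rank at $PT^h$, we obtain
$$
n=\sum_Q{\rm ord}_Q(f)\,{\rm length}\big((S')^h/(Q,u)\big)={\rm length}\big(S'/(f,u)\big)=AB.\qedhere
$$
\end{proof}

The proof of Theorem \ref{Main2} is a descent on the order of a different. For Artin--Schreier extensions, the behavior of this order under quadratic transforms is studied in \cite{CP} and \cite{C4}.

\begin{proof}[Proof of Theorem \ref{Main2}]
We may assume that $\nu^*$ has rational rank one. Suppose that there is no local monomialization. If $B=1$ in Lemma \ref{AB}, then $x,f$ are regular parameters and $R'\to S'$ is monomial. So $B>1$ for all late free $S'$. Since $(A/e)B=n/e$ is a power of $p$ and $p^2\nmid n$, we have
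$$
n=ep,\qquad p\nmid e,\qquad A=e,\qquad B=p.
$$
A separable extension of a discrete rank one valuation has no defect, so $\Gamma_{\nu^*}\not\cong\ZZ$.

{\it Step 1: the tame part.} If $n=p$, let $C$ be the trivial group. Otherwise $K^*/K$ is Galois, and we let $C$ be a complement to the ramification group in the decomposition group of $\nu^*$. Then $C$ has order $e$, and
\begin{equation}\label{pair}
C\times\Gamma_{\nu^*}/\Gamma_\nu\to k^\times,\qquad(g,\nu^*(h))\mapsto\mbox{the residue of }g(h)/h,
\end{equation}
is a perfect pairing (\cite{ZS}, Chapter VI, Section 12).

For $g\in C$, some member of the sequence of $S$ dominates $g(S)$. By A1), $g$ maps all late members of the sequence to members of the sequence. Since $g$ has finite order, it preserves each of them. After replacing $S$, we may assume that $C$ preserves every member.

Consider a late free member with exceptional parameter $x$ and second parameter $y$. If $\nu^*(y)\in\ZZ\nu^*(x)$, we can increase $\nu^*(y)$ by subtracting a unit times a power of $x$. This process stops. Otherwise all later members would have exceptional parameter $x$, and $\Gamma_{\nu^*}\cong\ZZ$ by Lemma \ref{L2}. So the sequence contains a late block with $m\ge2$.

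In the ring preceding such a block, $m_1,m_2\ge1$ in (\ref{corner}). So $X=0$ and $Y=0$ are exceptional divisors of quadratic transforms in the sequence, and each is preserved by $C$. Hence $C$ multiplies $\sigma=X/Y$ by units of that ring, and these units are constant modulo $\xi$. As $\sigma$ has nonzero residue, the constants are $1$. Thus $C$ acts trivially on the quotient of the block by $\xi$.

Call a late free member $S'$ {\it good} if $C$ acts trivially on $S'/(x)$. We have shown that good members exist, and that a block with $m\ge2$ formed from a good member is good.

Let $S'$ be good. Since $v=x^bf$ is invariant, (\ref{pair}) gives $e\mid b$, and so $b=0$. By averaging, we find an invariant $y$ such that $x,y$ are regular parameters. By (\ref{pair}), $\nu^*(y)\in\Gamma_\nu$. If $\nu^*(y)=j\nu^*(x)$, then $e\mid j$, and we can increase $\nu^*(y)$ by subtracting $cu^{j/e}$ for a unit $c\in R$. As before, this process stops. We may therefore assume that $y$ is invariant and that
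$$
\nu^*(y)/\nu^*(x)=r/m,\qquad\gcd(m,r)=1,\quad m\ge2.
$$
Since $r\nu^*(x)\in\Gamma_\nu$, we have $e\mid r$.

{\it Step 2: the different.} As $b=0$, the ring $(S')^h$ is finite and free over $(R')^h$. Let $D$ be its ring of $C$-invariants, which is a direct summand. By (\ref{pair}), $C$ has no nonzero invariants in $(x^j)/(x^{j+1})$ for $0<j<e$. Hence $D/uD\cong(S')^h/(x)$. This is a discrete valuation ring with uniformizer $y$, totally ramified of degree $p$ over $(R')^h/(u)$. It follows that $D$ is regular, with basis $1,y,\ldots,y^{p-1}$ over $(R')^h$. The minimal polynomial
$$
F(Z)=Z^p+c_1Z^{p-1}+\cdots+c_p
$$
of $y$ is Eisenstein modulo $u$, so $u,c_p$ are regular parameters of $(R')^h$.

By Lemma \ref{L2}, $(S')^h[1/u]$ is \'etale over $(R')^h$, and hence so is its ring of invariants $D[1/u]$. Thus the generator $F'(y)$ of the different is a unit times a power of $u$. Define the positive integer $\delta=\delta(S')$ by
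$$
\nu^*(F'(y))=\delta\,\nu^*(x).
$$
It does not depend on the choice of $y$. Expanding $F'(y)$ in the basis $1,y,\ldots,y^{p-1}$, we see that $u^{\delta/e}$ divides $c_1,\ldots,c_{p-1}$. Therefore
\begin{equation}\label{cp}
-c_p\in y^p+x^\delta y\,(S')^h.
\end{equation}

Let $y=y^{(1)},\ldots,y^{(p)}$ be the roots of $F$, which are the conjugates of $y$ over $K^h$. Since $\nu^*(y)\in\Gamma_\nu$ and the residue fields agree, there is an $h\in K$ with $\nu^*(y/h-1)>0$. The same inequality then holds for all the conjugates. So $\nu^*(y^{(i)}/y-1)>0$ for all $i$, and
\begin{equation}\label{sum}
\sum_{i=2}^p\nu^*(y^{(i)}/y-1)=\delta\nu^*(x)-(p-1)\nu^*(y)=\frac{\delta'}{m}\,\nu^*(x),
\end{equation}
where $\delta':=m\delta-(p-1)r$. In particular, $\delta'>0$.

{\it Step 3: the descent.} Let $S'_1=S'(m,r,c)$ be the block dominated by $\nu^*$, with $c\in R$. Let $S_*$ be the ring preceding it, with $X,Y$ as in (\ref{corner}). Then $m_1,m_2,r_1\ge1$. Put
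$$
\kappa=(p-1)r_1-\delta m_1.
$$

Suppose that $\kappa\le0$. Since $r_2/m_2<r/m<\delta/(p-1)$, we then have $x^\delta/y^{p-1}\in m_{S_*}$. Also $m_{S'}^N\subset y^pm_{S_*}$ for large $N$. Choose $v'\in R'$ congruent to $-c_p$ modulo $m_{R'}^N(R')^h$. Then $u,v'$ are regular parameters of $R'$. By (\ref{cp}) and faithful flatness, $v'-y^p\in x^\delta yS'+m_{S'}^N$. So $v'$ is a unit times $y^p$ in $S_*$. As $u=\gamma x^e$, the extension $R'\to S_*$ is monomial, contrary to our assumption.

Hence $\kappa>0$. From $m=m_1+m_2$, $r=r_1+r_2$ and $m_2r_1-m_1r_2=1$ we obtain
$$
p-1=\kappa m+\delta'm_1,\qquad\delta=\kappa r+\delta'r_1.
$$
Thus $m<p$ and $\delta'<\delta$.

The ring $S'_1$ is good. Its exceptional parameter $x_1$ has value $\nu^*(x)/m$. For a suitable unit $c'\in R$, the invariant element $y_1=y^m/u^{r/e}-c'$ completes $x_1$ to a regular system of parameters. Its conjugates are the elements $(y^{(i)})^m/u^{r/e}-c'$. Since $p\nmid m$, the difference between the $i$-th conjugate and $y_1$ has value $\nu^*(y^{(i)}/y-1)$. By (\ref{sum}),
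$$
\delta(S'_1)=\delta'<\delta(S').
$$
Repeating the argument gives an infinite decreasing sequence of positive integers, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Galois}]
Suppose that no stabilizer has order divisible by $p^2$. The decomposition group of $\nu^*$ has order $n$, and it fixes the center of $\nu^*$ on $\mathcal Y$. So $p^2\nmid n$, and Theorem \ref{Main2} applies.

Conversely, suppose that $p^2$ divides the order of the stabilizer of a closed point $P$. Let $E$ be a component of the special fibre through $P$, and let $H$ be the stabilizer of the pair $(E,P)$. At most two components pass through $P$ and $p$ is odd, so $p^2$ divides $|H|$.

Let $\omega^*$ be the composite of ${\rm ord}_E$ with the order at $P$ on $E$, and let $\omega$ be its restriction to $K$. The decomposition group of $\omega^*$ is $H$. Neither a separable extension of discrete valuations nor an extension of function fields of curves over $k$ has defect. Hence $[\Gamma_{\omega^*}:\Gamma_\omega]=|H|$. A uniformizer of $\mathcal O$ has order one along $E$, so its value is part of a basis of $\Gamma_{\omega^*}\cong\ZZ^2$. Therefore $\Gamma_{\omega^*}/\Gamma_\omega$ is cyclic.

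By resolution of singularities of arithmetic surfaces \cite{Lip}, there is an extension $R\to S$ dominated by $\omega^*$, with both rings essentially of finite type over $\mathcal O$. By (\ref{rr2}), we may take it to be monomial with cyclic cokernel of order $|H|$. Theorem \ref{Main1} now gives a valuation along which $K^*/K$ is not monomializable.
\end{proof}

\begin{thebibliography}{CV2}
\bibitem[Ab]{Ab} S. Abhyankar, On the valuations centered in a local domain, Amer. J. Math. 78 (1956), 321--348.
\bibitem[C1]{C1} S.D. Cutkosky, Local monomialization and factorization of morphisms, Ast\'erisque 260, 1999.
\bibitem[C2]{C2} S.D. Cutkosky, Counterexamples to local monomialization in positive characteristic, Math. Ann. 362 (2015), 321--334.
\bibitem[C3]{C3} S.D. Cutkosky, Ramification of valuations and local rings in positive characteristic, Comm. Algebra 44 (2016), 2828--2866.
\bibitem[C4]{C4} S.D. Cutkosky, Erratic birational behavior of mappings in positive characteristic, Math. Nachr. 296 (2023).
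\bibitem[CP]{CP} S.D. Cutkosky and O. Piltant, Ramification of valuations, Adv. Math. 183 (2004), 1--79.
\bibitem[CV1]{CV1} S.D. Cutkosky and Pham An Vinh, Valuation semigroups of two dimensional local rings, Proc. London Math. Soc. 108 (2014), 350--384.
\bibitem[CV2]{CV2} S.D. Cutkosky and Pham An Vinh, Ramification of local rings along valuations, arXiv preprint, 2013.
\bibitem[Lip]{Lip} J. Lipman, Desingularization of two-dimensional schemes, Ann. of Math. 107 (1978), 151--207.
\bibitem[Liu]{Liu} Q. Liu, Stable reduction of finite covers of curves, Compos. Math. 142 (2006), 101--118.
\bibitem[ZS]{ZS} O. Zariski and P. Samuel, Commutative Algebra, Volume II, Van Nostrand, Princeton, 1960.
\end{thebibliography}

\end{document}
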